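\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ov}{\overline}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iot}{\int_0^t}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\title{A short existence proof for a Cahn--Hilliard system\\ with mass source and thermal memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Colli, Gilardi, Signori and Sprekels proved the existence of weak solutions to a Cahn--Hilliard system with a mass source, a possibly singular potential, and a heat flux of Green--Naghdi type. We give a short proof of their theorem, with the same conclusions and under weaker assumptions on the data. The thermal equation is solved in advance and becomes a lower-order perturbation. The remaining equation is treated with one regularization, one energy estimate, and one passage to the limit. We also recover the accompanying results on continuous dependence and regularity.
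\end{abstract}

\section{Introduction}

Phase separation in a binary mixture releases and absorbs heat, and Caginalp's conserved phase field model \cite{Cag} accounts for this by coupling the Cahn--Hilliard equation to an energy balance. Two further effects are often of interest. The mixture may exchange mass with its surroundings, as in the Cahn--Hilliard--Oono equation \cite{CGRS,GGM}, and the heat flux may depend on the history of the temperature, as in the theory of Green and Naghdi \cite{GN}. A model with both effects was studied by Colli, Gilardi, Signori and Sprekels \cite{CGSS}; see \cite{CGM} for a different memory law. In a domain $\Omega\subset\mathbb R^3$, it reads
\begin{alignat}{2}
&\dt\phi-\Delta\mu+\gamma\phi=f &\quad&\text{in }Q:=\Omega\times(0,T),\label{I1}\\
&\mu=-\Delta\phi+\xi+\pi(\phi)+a-b\,\dt w,\quad \xi\in\beta(\phi)&&\text{in }Q,\label{I2}\\
&\dt^2w-\Delta(\kappa_1\dt w+\kappa_2w)+\lambda\dt\phi=g&&\text{in }Q,\label{I3}\\
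&\dn\phi=\dn\mu=\dn(\kappa_1\dt w+\kappa_2w)=0&&\text{on }\partial\Omega\times(0,T),\label{I4}\\
&\phi(0)=\phi_0,\quad w(0)=w_0,\quad \dt w(0)=w_1&&\text{in }\Omega.\label{I5}
\end{alignat}
Here $\phi$ is the order parameter, $\mu$ the chemical potential, and $\dt w$ the temperature. The derivative of the double-well potential is split into a maximal monotone graph $\beta$ and a Lipschitz function $\pi$. This covers the quartic, logarithmic and double obstacle potentials.

Our subject is the existence theorem \cite[Thm.~2.2]{CGSS}. Its difficulty is that the source brings the mean value of $\mu$ into the energy identity, whereas the dissipation controls only $\nabla\mu$. In \cite{CGSS}, a Yosida regularization is combined with a Faedo--Galerkin scheme. A first Gronwall argument for the coupled system, in dual norms, bounds the mean of $\mu$ in $L^1(0,T)$ through an inequality of Miranville--Zelik type \cite{MZ}. A second one bounds the energy, and a third estimate improves the bound on the mean to $L^2(0,T)$. Two limits are then taken. We know of no other proof of the theorem. It is used as a starting point in \cite{CGSS2}, and a two-level scheme of the same kind is employed for a related model in \cite{CCR}.

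The proof given here rests on two observations.
\begin{itemize}
\item Written for the enthalpy $\dt w+\lambda\phi$, equation \eqref{I3} bounds the temperature in $L^2(0,t;H^1(\Omega))$ by the same norm of $\phi$. So the temperature is no worse than $\pi(\phi)$, and the system reduces to one equation. No cancellation between the equations is needed.
\item The monotone part $h=-\Delta\phi+\xi$ of the chemical potential satisfies, at each time and before any a priori bound is known,
\[
\norm h_{H^1(\Omega)}\le c\,(1+\norm{\nabla\phi}_{L^2(\Omega)})(1+\norm{\nabla h}_{L^2(\Omega)}).
\]
One factor is controlled by the energy and the other by the dissipation. Hence testing by $h$ alone closes the estimate.
\end{itemize}
The dual-norm estimate and the successive bounds on the mean thus disappear. The regularized equation is solved by a contraction, so the Galerkin level, with its projected initial data and its limit passage, disappears as well. The only existence theorem for evolution equations that we quote is Lions' theorem for linear problems.

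Several ingredients are not new. The enthalpy is a classical variable in phase change problems. Estimating the mean of the chemical potential by comparison with constants goes back, for conserved mass, to \cite{BE,KNP}. A pointwise-in-time bound of this mean by the gradient precedes the energy estimate in \cite{GLRS}, which deals with a mass source and uses the boundedness of $\phi$. The $L^6$ estimate and the identification of $\xi$ are standard and are done as in \cite{CGSS}. Our contribution is the reduction and the way these tools are combined in a single estimate.

Section~\ref{STAT} contains the assumptions and the statements. The existence theorem is proved in Sections~\ref{APPR} and~\ref{EXIS}. Section~\ref{COMP}, which that proof does not use, treats the other two theorems of \cite{CGSS}.

\section{Setting of the problem and main results}\label{STAT}

Let $\Omega\subset\mathbb R^3$ be open, bounded, connected and smooth, and let $T>0$. We put
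\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\text{ on }\partial\Omega\},
\]
and regard $H$ as a subspace of $V^*$. The symbols $\norm\cdot$ and $(\cdot,\cdot)$ refer to $H$, the norm of $L^p(\Omega)$ is $\norm\cdot_p$, and $\langle\cdot,\cdot\rangle$ is the pairing of $V^*$ with $V$. The mean of $v\in V^*$ is $\ov v:=\langle v,1\rangle/|\Omega|$. We abbreviate $L^p(0,t;X)$ to $L^p_t(X)$, do the same for Sobolev spaces in time, and omit $t$ if $t=T$. The operator $A:V\to V^*$ is given by $\langle Au,v\rangle:=(\nabla u,\nabla v)$, so that $A=-\Delta$ on $W$.

On the structure of the system we assume, as in \cite{CGSS}, that
\begin{gather}
\gamma,a,b,\kappa_1,\kappa_2,\lambda>0,\qquad \pi:\mathbb R\to\mathbb R\text{ is Lipschitz continuous},\label{H1}\\
\beta=\partial\hb,\quad\text{with }\hb:\mathbb R\to[0,+\infty]\text{ convex, l.s.c., and }\hb(0)=0.\label{H2}
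\end{gather}
On the data we assume that
\begin{gather}
f,g\in L^2(V^*),\qquad \phi_0,w_0\in V,\qquad w_1\in H,\qquad \hb(\phi_0)\in L^1(\Omega),\label{H3}\\
m(t):=e^{-\gamma t}\,\ov{\phi_0}+\iot e^{-\gamma(t-s)}\,\ov f(s)\,ds\ \in\ \operatorname{int}D(\beta)\quad\text{for all }t\in[0,T].\label{H4}
\end{gather}
Since $m$ is continuous, we can fix $\delta,M>0$ such that the norms in \eqref{H3} are at most $M$ and
\begin{equation}\label{dM}
\hb(m(t)\pm\delta)\le M\quad\text{for all }t\in[0,T].
\end{equation}

\begin{remark}\label{compare}
The data in \cite{CGSS} satisfy, with $r_\pm:=\pm\bigl(\norm f_{L^\infty(Q)}/\gamma+(\ov{\phi_0})^\pm\bigr)$,
\begin{equation}\label{HS}
\begin{gathered}
f\in L^\infty(Q),\quad g\in L^2(H),\quad \phi_0\in W,\quad w_0\in V,\quad w_1\in H,\\
\min\phi_0,\ \max\phi_0,\ r_-,\ r_+\in\operatorname{int}D(\beta).
\end{gathered}
\end{equation}
These conditions imply \eqref{H3}--\eqref{dM}, with $\delta$ and $M$ determined by the structure, $\Omega$, $T$, and the quantities in \eqref{HS}. Indeed, $r_-\le m\le r_+$. If $\delta>0$ is such that $r_--\delta$ and $r_++\delta$ lie in $D(\beta)$, convexity gives
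\[
\hb(m\pm\delta)\le\hb(r_--\delta)+\hb(r_++\delta),\qquad \hb(\phi_0)\le\hb(\min\phi_0)+\hb(\max\phi_0).
\]
\end{remark}

Following \cite{CGSS}, we call $(\phi,\mu,\xi,w)$ a \emph{solution} if
\begin{gather*}
\phi\in H^1(V^*)\cap L^\infty(V)\cap L^2(W),\qquad \mu\in L^2(V),\qquad \xi\in L^2(H),\\
w\in H^2(V^*)\cap W^{1,\infty}(H)\cap H^1(V),
\end{gather*}
the relations \eqref{I2} hold a.e.\ in $Q$, the initial conditions \eqref{I5} are satisfied, and
\begin{gather}
\dt\phi+A\mu+\gamma\phi=f,\label{P1}\\
\dt^2w+A(\kappa_1\dt w+\kappa_2w)+\lambda\dt\phi=g\label{P2}
\end{gather}
hold in $V^*$, a.e.\ in $(0,T)$. By Remark~\ref{compare}, our main result contains \cite[Thm.~2.2]{CGSS}.

\begin{theorem}\label{main}
Under the assumptions \eqref{H1}--\eqref{H4} there is a solution such that
\begin{equation}\label{K1}
\begin{split}
&\norm\phi_{H^1(V^*)\cap L^\infty(V)\cap L^2(W^{2,6}(\Omega))}+\norm\mu_{L^2(V)}+\norm\xi_{L^2(L^6(\Omega))}\\
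&\qquad+\norm w_{H^2(V^*)\cap W^{1,\infty}(H)\cap H^1(V)}\le K_1,
\end{split}
\end{equation}
where $K_1$ depends only on the structure, $\Omega$, $T$, $\delta$ and $M$.
\end{theorem}

The next two statements are \cite[Thms.~2.3 and~2.5]{CGSS}. We write $(1*v)(t):=\iot v$.

\begin{theorem}\label{dep}
Assume \eqref{H1}--\eqref{H2}. For $i=1,2$, let $(\phi_i,\mu_i,\xi_i,w_i)$ be solutions with the same initial data and with sources $f_i\in L^\infty(Q)$ and $g_i\in L^2(H)$. Then
\[
\norm{\phi_1-\phi_2}_{L^\infty(V^*)\cap L^2(V)}+\norm{w_1-w_2}_{H^1(H)\cap L^\infty(V)}\le K_2\,d,
\]
where
\[
d:=\norm{f_1-f_2}_{L^2(V^*)\cap L^1(Q)}+\norm{f_1-f_2}_{L^1(Q)}^{1/2}+\norm{1*(g_1-g_2)}_{L^2(H)}
\]
and $K_2$ depends only on the structure, $\Omega$, $T$, and a bound for $\xi_1,\xi_2$ in $L^1(Q)$. In particular, $\phi$ and $w$ are unique, and so are $\mu$ and $\xi$ if $\beta$ is single-valued.
\end{theorem}

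\begin{theorem}\label{reg}
Assume \eqref{H1}--\eqref{H2} and \eqref{HS}. Let $\beta$ be a $C^1$ function on $\operatorname{int}D(\beta)$, and let $f\in H^1(V^*)$, $\phi_0\in H^3(\Omega)$ and $w_1\in V$. Then there is a solution such that
\[
\norm\phi_{H^1(V)\cap L^\infty(W^{2,6}(\Omega))}+\norm\mu_{L^\infty(V)}+\norm\xi_{L^\infty(L^6(\Omega))}+\norm w_{H^2(H)\cap W^{1,\infty}(V)}\le K_3,
\]
where $K_3$ depends only on the structure, $\Omega$, $T$, and the norms and quantities in these assumptions.
\end{theorem}

Besides the inequalities of Young, Gronwall and Poincar\'e and the embeddings $V\subset L^6(\Omega)$ and $W\subset L^\infty(\Omega)$, we use the following textbook facts.

\step{Linear parabolic problems \cite[Chs.~1 and~3]{LM}}
Let $(\mathcal V,\mathcal H,\mathcal V^*)$ be a separable Hilbert triplet. The space $H^1(\mathcal V^*)\cap L^2(\mathcal V)$ embeds continuously in $C([0,T];\mathcal H)$, and $C^1([0,T];\mathcal V)$ is dense in it. Let $\mathfrak a$ be a continuous bilinear form on $\mathcal V$ such that
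\begin{equation}\label{garding}
\mathfrak a(v,v)\ge\alpha\norm v_{\mathcal V}^2-\omega\norm v_{\mathcal H}^2\quad\text{for some }\alpha,\omega>0\text{ and all }v\in\mathcal V.
\end{equation}
Lions' theorem states that, for $\ell\in L^2(\mathcal V^*)$ and $u_0\in\mathcal H$, the problem $\dt u+\mathfrak a(u,\cdot)=\ell$, $u(0)=u_0$, has a unique solution in that space. Moreover, with $C$ independent of $t\in(0,T]$,
\begin{equation}\label{lions}
\norm u_{H^1_t(\mathcal V^*)\cap L^\infty_t(\mathcal H)\cap L^2_t(\mathcal V)}\le C\bigl(\norm{u_0}_{\mathcal H}+\norm\ell_{L^2_t(\mathcal V^*)}\bigr).
\end{equation}

\step{Elliptic regularity and compactness \cite[Ch.~2]{Gri}, \cite[Cor.~4]{Simon}}
The operator $I+A$ maps $W$ onto $H$. If $v\in W$ and $\Delta v\in L^6(\Omega)$, then $v\in W^{2,6}(\Omega)$ and
\begin{equation}\label{ell}
\norm v_{W^{2,6}(\Omega)}\le C_\Omega(\norm{\Delta v}_6+\norm v_V).
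\end{equation}
The embedding of $H^1(V^*)\cap L^2(W)$ in $L^2(V)$ is compact.

\step{Yosida regularization \cite[Ch.~II]{Brezis}}
For $\eps>0$, the resolvent $J_\eps:=(I+\eps\beta)^{-1}$ is nondecreasing and $1$-Lipschitz, and $J_\eps0=0$. The function $\beta_\eps:=(I-J_\eps)/\eps$ is nondecreasing and Lipschitz continuous, and
\[
\beta_\eps(r)\in\beta(J_\eps r),\qquad 0\le\hb_\eps(r):=\int_0^r\beta_\eps\le\hb(r).
\]
The graph induced by $\beta$ in $L^2(Q)\times L^2(Q)$ is sequentially closed under strong convergence in the first component and weak convergence in the second.

\medskip
The letter $c$ denotes varying constants with the dependence allowed in the theorem being proved. They do not depend on $\eps$ or $t$. Constants that may depend on $\eps$ are written $c_\eps$.

\section{Approximation}\label{APPR}

\step{Elimination of the temperature}
Given $\psi\in L^2(V)$, consider the linear problem
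\begin{equation}\label{thermal}
\begin{gathered}
\dt\eta+A(\kappa_1\dt w+\kappa_2w)=g,\qquad \dt w=\eta-\lambda\psi,\\
\eta(0)=w_1+\lambda\phi_0,\qquad w(0)=w_0.
\end{gathered}
\end{equation}
After substituting the second equation into the first, we can apply Lions' theorem with $\mathcal V=V\times V$, $\mathcal H=H\times V$, $\mathcal V^*=V^*\times V$, and
\begin{align*}
\mathfrak a\bigl((\eta,w),(v,z)\bigr)&=(\kappa_1\nabla\eta+\kappa_2\nabla w,\nabla v)-(\eta,z)_V,\\
\ell(v,z)&=\langle g,v\rangle+\kappa_1\lambda(\nabla\psi,\nabla v)-\lambda(\psi,z)_V.
\end{align*}
Indeed, on the diagonal the two mixed terms of $\mathfrak a$ are bounded by $c\norm\eta_V\norm w_V$, so \eqref{garding} follows from Young's inequality. Hence \eqref{thermal} has a unique solution $(\eta_\psi,w_\psi)$, and
\begin{equation}\label{thermalest}
\norm{\eta_\psi}_{H^1_t(V^*)\cap L^\infty_t(H)}+\norm{w_\psi}_{H^1_t(V)}\le c\bigl(1+\norm\psi_{L^2_t(V)}\bigr).
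\end{equation}
We set
\[
R(\psi):=\pi(\psi)+a-b\,\dt w_\psi.
\]
From \eqref{thermalest}, from \eqref{lions} applied to a difference, and from the Lipschitz continuity of $\pi$, we obtain
\begin{align}
\norm{R(\psi)}_{L^2_t(V)}&\le c\bigl(1+\norm\psi_{L^2_t(V)}\bigr),\label{R1}\\
\norm{R(\psi_1)-R(\psi_2)}_{L^2_t(H)}&\le c\,\norm{\psi_1-\psi_2}_{L^2_t(V)}.\label{R2}
\end{align}
The construction of $\phi$ uses nothing else about $R$.

\step{The approximating problem}
Let $B:=I+A$ and $Z:=\{v\in W:Av\in V\}$, with the norm $\norm v_Z:=\norm{Bv}_V$. Then $B$ is an isometry of $Z$ onto $V$ and of $V$ onto $V^*$, and $(\zeta,Bv)=(\zeta,v)_V$ for $\zeta\in V$ and $v\in Z$. So $(Z,V,V^*)$ is a Hilbert triplet with the pairing $\langle\zeta,Bv\rangle$. In particular,
\[
X:=H^1(V^*)\cap L^2(Z)\subset C([0,T];V).
\]

\begin{lemma}\label{approx}
For every $\eps>0$ there is $\phi_\eps\in X$ such that
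\begin{equation}\label{Peps}
\dt\phi_\eps+A\bigl(h_\eps+R(\phi_\eps)\bigr)+\gamma\phi_\eps=f,\qquad h_\eps=A\phi_\eps+\beta_\eps(\phi_\eps),\qquad\phi_\eps(0)=\phi_0.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in L^2(V)$, put $k:=\beta_\eps(\psi)+R(\psi)\in L^2(V)$ and let $S\psi:=u\in X$ solve
\[
\dt u+A(Au+k)+\gamma u=f,\qquad u(0)=\phi_0.
\]
Lions' theorem applies in the triplet $(Z,V,V^*)$. In fact, the form $(\nabla Au,\nabla Bv)+\gamma(u,v)_V$ is at least $\frac12\norm{\nabla Bv}^2-\frac12\norm{\nabla v}^2$ for $u=v$. Since $\ov{Bv}=\ov v$, Poincar\'e's inequality gives \eqref{garding}.

We claim that, for large $\sigma\ge1$, the map $S$ is a contraction of $L^2(V)$ in the equivalent norm given by $[\psi]^2:=\sup_{t\le T}e^{-\sigma t}\iot\norm\psi_V^2$. Let now $\psi,k,u$ denote the differences corresponding to two arguments. Testing by $u$ and using \eqref{R2}, we find
\[
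\norm{u(t)}^2+\iot\norm{Au}^2\le\iot\norm k^2\le c_\eps e^{\sigma t}[\psi]^2.
\]
We integrate the inequality $\norm u_V^2=\norm u^2+(u,Au)\le2\sigma^{1/2}\norm u^2+\sigma^{-1/2}\norm{Au}^2$ over $(0,t)$ and conclude that $[u]^2\le3c_\eps\sigma^{-1/2}[\psi]^2$. This proves the claim. The fixed point of $S$ lies in $X$ and solves \eqref{Peps}.
\end{proof}

\section{Existence}\label{EXIS}

In this section we prove Theorem~\ref{main}. The singular term is controlled by the following stationary lemma.

\begin{lemma}\label{key}
Let $u\in Z$ satisfy $\hb(\ov u\pm\delta)\le M$, and let $h:=Au+\beta_\eps(u)$. Then
\begin{equation}\label{keyest}
\norm h_V\le c\,(1+\norm{\nabla u})(1+\norm{\nabla h})\qquad\text{and}\qquad\norm{\beta_\eps(u)}_6\le\norm h_6.
\end{equation}
\end{lemma}

\begin{proof}
For every constant $r$, the convexity of $\hb_\eps$ gives
\[
(h,r-u)=-\norm{\nabla u}^2+\iO\beta_\eps(u)(r-u)\le\iO\bigl(\hb_\eps(r)-\hb_\eps(u)\bigr)\le|\Omega|\,\hb(r).
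\]
With $r=\ov u\pm\delta$ and Poincar\'e's inequality, we get
\[
\delta\,|\Omega|\,|\ov h|\le|\Omega|M+(h-\ov h,u-\ov u)\le|\Omega|M+c\,\norm{\nabla h}\,\norm{\nabla u}.
\]
The first inequality follows, because $\norm h_V\le c(|\ov h|+\norm{\nabla h})$. Next, $u$ is bounded, so $\beta_\eps(u)^5\in V$, and $(Au,\beta_\eps(u)^5)\ge0$ by monotonicity. Hence $\norm{\beta_\eps(u)}_6^6\le(h,\beta_\eps(u)^5)\le\norm h_6\norm{\beta_\eps(u)}_6^5$.
\end{proof}

\step{The uniform estimate}
Testing \eqref{Peps} by $1$ shows that $\ov{\phi_\eps}\,'+\gamma\,\ov{\phi_\eps}=\ov f$, whence $\ov{\phi_\eps}=m$. By \eqref{dM}, Lemma~\ref{key} applies to $\phi_\eps(t)$ for a.e.\ $t$. Moreover, the function
\[
E:=1+\frac12\norm{\nabla\phi_\eps}^2+\iO\hb_\eps(\phi_\eps)
\]
satisfies $E(0)\le c$ and, by Poincar\'e's inequality, $\norm{\phi_\eps}_V^2\le cE$.

We have the chain rule $E(t)-E(0)=\iot\langle\dt\phi_\eps,h_\eps\rangle$. It is clear for functions in $C^1([0,T];Z)$ and extends to $X$ by density. Indeed, if $u_n\to u$ in $X$, then $u_n\to u$ in $C([0,T];V)$ and $Au_n\to Au$ in $L^2(V)$. Also, $\beta_\eps(u_n)\to\beta_\eps(u)$ weakly in $L^2(V)$, since this sequence is bounded there and converges in $L^2(H)$.

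We now test \eqref{Peps} by $h_\eps$. As $(\phi_\eps,h_\eps)=\norm{\nabla\phi_\eps}^2+\iO\beta_\eps(\phi_\eps)\phi_\eps\ge0$, we obtain
\[
E(t)+\iot\norm{\nabla h_\eps}^2\le E(0)+\iot\norm f_{V^*}\norm{h_\eps}_V+\iot\norm{\nabla R(\phi_\eps)}\,\norm{\nabla h_\eps}.
\]
By \eqref{keyest} and Young's inequality,
\[
\norm f_{V^*}\norm{h_\eps}_V\le c\,\norm f_{V^*}E^{1/2}(1+\norm{\nabla h_\eps})\le\tfrac14\norm{\nabla h_\eps}^2+c\,(1+\norm f_{V^*}^2)E.
\]
By \eqref{R1}, the last integral is at most $\frac14\iot\norm{\nabla h_\eps}^2+c+c\iot E$. Therefore
\[
E(t)+\frac12\iot\norm{\nabla h_\eps}^2\le c+c\iot(1+\norm f_{V^*}^2)\,E,
\]
and Gronwall's lemma bounds $\phi_\eps$ in $L^\infty(V)$ and $\nabla h_\eps$ in $L^2(H)$.

The other bounds can now be read off. By \eqref{keyest}, $h_\eps$ is bounded in $L^2(V)$. Hence $\beta_\eps(\phi_\eps)$ and $A\phi_\eps=h_\eps-\beta_\eps(\phi_\eps)$ are bounded in $L^2(L^6(\Omega))$. By \eqref{Peps} and \eqref{R1}, $\dt\phi_\eps$ is bounded in $L^2(V^*)$. Together with \eqref{ell}, this gives
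\begin{equation}\label{unif}
\norm{\phi_\eps}_{H^1(V^*)\cap L^\infty(V)\cap L^2(W^{2,6}(\Omega))}+\norm{h_\eps}_{L^2(V)}+\norm{\beta_\eps(\phi_\eps)}_{L^2(L^6(\Omega))}\le c.
\end{equation}

\step{Passage to the limit}
Along a sequence $\eps\to0$, the triple $(\phi_\eps,h_\eps,\beta_\eps(\phi_\eps))$ converges weakly star in the spaces of \eqref{unif}. Its limit $(\phi,h,\xi)$ obeys the same bound, and $\phi\in L^2(W)$. By compactness, $\phi_\eps\to\phi$ strongly in $L^2(V)$. Then \eqref{R1} and \eqref{R2} imply that $R(\phi_\eps)\to R(\phi)$ weakly in $L^2(V)$. Thus
\begin{equation}\label{reduced}
\dt\phi+A\bigl(h+R(\phi)\bigr)+\gamma\phi=f,\qquad h=-\Delta\phi+\xi,\qquad\phi(0)=\phi_0.
\end{equation}
Furthermore, $J_\eps\phi_\eps=\phi_\eps-\eps\beta_\eps(\phi_\eps)\to\phi$ strongly in $L^2(Q)$, and $\beta_\eps(\phi_\eps)\in\beta(J_\eps\phi_\eps)$. Hence $\xi\in\beta(\phi)$ a.e.\ in $Q$.

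\step{Conclusion of the proof}
Set $w:=w_\phi$ and $\mu:=h+R(\phi)$. Then \eqref{reduced} gives \eqref{P1} and \eqref{I2}, and \eqref{R1} bounds $\mu$ in $L^2(V)$. By \eqref{thermalest} and the bound on $\phi$, the function $w$ is bounded in $H^1(V)$, and $\dt w=\eta_\phi-\lambda\phi$ is bounded in $H^1(V^*)\cap L^\infty(H)$. This proves \eqref{K1}. Finally, inserting $\eta_\phi=\dt w+\lambda\phi$ in \eqref{thermal} yields \eqref{P2} and the initial conditions for $w$. Theorem~\ref{main} is proved.\qed

\section{Continuous dependence and regularity}\label{COMP}

Both remaining theorems follow from the usual dual-norm inequality for differences, which also underlies \cite[Sect.~3]{CGSS}. Let $N$ be the inverse of $A$ on elements of zero mean. For such elements, $\norm u_*:=\norm{\nabla Nu}$ is equivalent to the norm of $V^*$, and
\begin{equation}\label{interp}
\norm u^2=(\nabla Nu,\nabla u)\le\norm u_*\norm{\nabla u}\quad\text{if }u\in V.
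\end{equation}
Suppose that $\psi\in H^1(V^*)\cap L^2(V)$, $k,q\in L^2(V)$ and $p\in L^2(V^*)$ satisfy
\[
\dt\psi+A(k+q)+\gamma\psi=p,\qquad(k,\psi)\ge\norm{\nabla\psi}^2,\qquad\psi(0)=0.
\]
Put $u:=\psi-\ov\psi$ and test by $Nu$. Since $(k,u)=(k,\psi)-|\Omega|\,\ov k\,\ov\psi$, we get
\begin{equation}\label{diff}
\frac12\norm{u(t)}_*^2+\iot\norm{\nabla u}^2\le c\iot\norm p_{V^*}\norm u_*+\iot|(q,u)|+|\Omega|\iot\ov k\,\ov\psi.
\end{equation}

\subsection{Proof of Theorem~\ref{dep}}

Let $\phi,\xi,w,f,g$ denote the differences. Testing \eqref{P1} by $1$ gives $\sup|\ov\phi|\le c\norm f_{L^1(Q)}$. Integrating \eqref{P2} in time gives
\[
\dt w+Az=y,\qquad\text{where }z:=\kappa_1w+\kappa_2\,1*w\ \text{ and }\ y:=1*g-\lambda\phi.
\]
We test by $\dt z=\kappa_1\dt w+\kappa_2w$ and use $w(0)=0$ to find
\[
\kappa_1\norm{\dt w}_{L^2_t(H)}^2+\tfrac12\norm{\nabla z(t)}^2\le c\,\norm y_{L^2_t(H)}\norm{\dt w}_{L^2_t(H)}.
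\]
Gronwall's lemma, applied to $\kappa_1\nabla w=\nabla z-\kappa_2\,1*\nabla w$, then yields, with $u:=\phi-\ov\phi$,
\begin{equation}\label{wdiff}
\norm w_{H^1_t(H)\cap L^\infty_t(V)}\le c\,\norm y_{L^2_t(H)}\le c\,\bigl(d+\norm u_{L^2_t(H)}\bigr).
\end{equation}
As $\beta$ is monotone, \eqref{diff} holds with $\psi=\phi$, $k=A\phi+\xi$, $q=\pi(\phi_1)-\pi(\phi_2)-b\,\dt w$ and $p=f$. Here $\ov k=\ov\xi$, so its last term is at most $c\norm\xi_{L^1(Q)}\norm f_{L^1(Q)}\le cd^2$. By \eqref{wdiff} and \eqref{interp}, its whole right-hand side is at most
\[
cd^2+c\iot\norm u^2\le cd^2+\frac12\iot\norm{\nabla u}^2+c\iot\norm u_*^2.
\]
Gronwall's lemma gives $\norm u_{L^\infty(V^*)\cap L^2(V)}\le cd$. The bound on $\ov\phi$ and \eqref{wdiff} complete the proof.\qed

\subsection{Proof of Theorem~\ref{reg}}

It suffices to prove the bounds uniformly for the approximating solutions. We drop the index $\eps$ from $\phi_\eps$ and $h_\eps$, and write $w:=w_\phi$, $\vartheta:=\dt w$ and $R:=R(\phi)$. As at the end of Section~\ref{EXIS}, $w$ solves \eqref{P2}, $\vartheta(0)=w_1$, and $\vartheta$ is bounded in $H^1(V^*)\cap L^2(V)$. Since $\ov h=\ov{\beta_\eps(\phi)}$ is continuous in time,
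\[
\Lambda:=1+\max_{[0,T]}|\ov h|
\]
is finite. We shall bound everything by $c\Lambda^{1/2}$, including $\Lambda$ itself.

\step{Extension to negative times}
The smallest interval $K$ containing $0$ and the range of $\phi_0$ is a compact subset of $\operatorname{int}D(\beta)$, and $J_\eps K\subset K$. So $\beta_\eps=\beta\circ J_\eps$ is Lipschitz continuous on $K$ uniformly in $\eps$, and $h_0:=A\phi_0+\beta_\eps(\phi_0)$ is bounded in $V$. For $t<0$ we set
\[
\phi:=\phi_0,\quad\vartheta:=w_1,\quad h:=h_0,\quad R:=\pi(\phi_0)+a-bw_1,\quad f:=A(h+R)+\gamma\phi_0.
\]
Then \eqref{Peps} holds on $(-\infty,T)$. With $m:=\ov\phi$, both $f$ (with values in $V^*$) and $m'=\ov f-\gamma m$ have supremum and total variation at most $c$. Let $Dv(t):=(v(t)-v(t-\tau))/\tau$. Then, uniformly in $\tau>0$,
\begin{equation}\label{quot}
\norm{Df}_{L^1(V^*)}+\sup|Dm|+\norm{D^2m}_{L^1(0,T)}+\norm{D\phi}_{L^2(V^*)}+\norm{D\vartheta}_{L^2(V^*)}\le c.
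\end{equation}

\step{Estimate of the time derivative}
We apply \eqref{diff} to $(\psi,k,q,p)=(D\phi,Dh,DR,Df)$, so that $u=D\phi-Dm$. The first term on the right is at most $c\max_{[0,T]}\norm u_*$. For the second, \eqref{interp} and \eqref{quot} give
\[
|(DR,u)|\le c\norm{D\phi}\norm u+c\norm{D\vartheta}_{V^*}\norm{\nabla u}\le\tfrac12\norm{\nabla u}^2+c\bigl(1+\norm{D\phi}_{V^*}^2+\norm{D\vartheta}_{V^*}^2\bigr).
\]
In the third we sum by parts, using that $Dm=0$ for negative times:
\[
\iot D\ov h\,Dm=\frac1\tau\int_{t-\tau}^t\ov h\,Dm-\iot\ov h(s-\tau)\,D^2m(s)\,ds\le c\Lambda.
\]
Hence $\max\norm u_*^2+\int_0^T\norm{\nabla u}^2\le c\Lambda$. Letting $\tau\to0$, we obtain
\begin{equation}\label{dtphi}
\norm{\dt\phi}_{L^\infty(V^*)\cap L^2(V)}\le c\Lambda^{1/2}.
\end{equation}

\step{Conclusion of the proof}
As observed in \cite[Sect.~2]{CGSS2}, $z:=\kappa_1\vartheta+\kappa_2w$ solves the heat equation
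\[
\dt z+\kappa_1Az=\kappa_1(g-\lambda\dt\phi)+\kappa_2\vartheta,\qquad z(0)=\kappa_1w_1+\kappa_2w_0\in V.
\]
Estimate \eqref{lions} in the triplet $(W,V,H)$ and \eqref{dtphi} give $\norm z_{H^1(H)\cap L^\infty(V)}\le c\Lambda^{1/2}$. Consequently,
\[
\norm w_{H^2(H)\cap W^{1,\infty}(V)}+\norm R_{L^\infty(V)}\le c\Lambda^{1/2}.
\]
Testing \eqref{Peps} by $h-\ov h$ now shows that $\norm{\nabla h}_{L^\infty(H)}\le c\Lambda^{1/2}$. By \eqref{keyest} and \eqref{unif}, $\norm h_{L^\infty(V)}\le c\Lambda^{1/2}$. Thus $\Lambda\le c\Lambda^{1/2}$, that is, $\Lambda\le c$. Finally, \eqref{keyest} and \eqref{ell} bound $\beta_\eps(\phi)$ in $L^\infty(L^6(\Omega))$ and $\phi$ in $L^\infty(W^{2,6}(\Omega))$. The map $\psi\mapsto w_\psi$ is continuous from $L^2(V)$ to $H^1(V)$, so all these bounds pass to the solution constructed in Section~\ref{EXIS}.\qed

\end{document}
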